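# Localization of light throughout the closed band gap of a disordered crystal of atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak disorder in atomic positions can turn the photonic band gap of a diamond lattice of two-level atoms into a band of exponentially localized modes. The gap of the perfect lattice is taken from published band-structure calculations. For displacements of typical size $W$, the spectrum is pure point in the whole gap, except in two margins that vanish with $W$. For parabolic band edges their width is of order $W^2\ln(1/W)$. This holds even when rare large displacements close the gap completely, as they do for truncated Gaussian disorder. An open sample then has an extensive number of quasimodes whose decay rates are exponentially small in its diameter.

## I. Introduction

A periodic arrangement of scatterers can forbid the propagation of light in a range of frequencies. John argued that a slightly disordered structure of this kind is a favorable place for Anderson localization of light in three dimensions (3D), because few modes are available near a band edge [1].

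Cold atoms offer a clean test of this idea. Numerical calculations find no localization in a fully random 3D ensemble of atoms [2], whereas a diamond lattice of atoms has a complete band gap [3,4]. Skipetrov [5] displaced the atoms of this lattice at random and diagonalized the Green's matrix of samples containing up to about $2\times10^4$ atoms. He found two narrow bands of localized quasimodes near the edges of the gap and estimated a critical exponent. The localized modes disappeared at about the disorder strength at which the gap closed, and he conjectured a link between the gap, the near-field coupling and localization.

Later numerical work has given evidence of localization in other 3D optical media [6], and defect states of the diamond lattice have been analyzed [7]. Proofs of localization exist for dielectric crystals with a random permittivity [8] and for scalar resonators with random material parameters [9]. They use the monotonic dependence of frequencies on the random variables, which fails for displacements. Random displacements have been treated for Schrödinger operators near the bottom of the spectrum [10]. These results do not cover point dipoles, whose coupling is vectorial, decays only as $1/r$ and is non-Hermitian.

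In this paper we prove localization for the Green's matrix of Ref. [5] in the infinite crystal. The localized range is the whole gap apart from narrow margins, and the gap need not remain open. We first rewrite the model exactly as a local self-adjoint problem that is analytic in the atomic positions. We then show that displacements can fill the gap, and carry out a multiscale analysis in which analyticity replaces monotonicity, following an idea of Bourgain [11]. Finally, we return to the decay rates of open samples.

## II. The model

The atoms have a $J_g=0\to J_e=1$ transition of frequency $\omega_0$ and width $\Gamma_0$. We measure lengths in units of the lattice constant $a$ and assume $k=\omega_0a/c\le3.4$. This includes the value $3.4$ used in Ref. [5]. Neighboring sites of the diamond lattice are a distance $d=\sqrt3/4$ apart, and the atom of site $x$ is at $r_x=x+u_x$. The Green's matrix has $3\times3$ blocks

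$$
G_{xx}=i,\qquad G_{xy}=\mathcal G(r_x-r_y),\qquad \mathcal G(r)=\frac{3}{2k^3}(k^2+\nabla\nabla)\frac{e^{ik|r|}}{|r|}. \tag{1}
$$

An eigenvalue $\Lambda$ corresponds to the frequency $\omega_0-(\Gamma_0/2)\,\mathrm{Re}\,\Lambda$ and the decay rate $\Gamma_0\,\mathrm{Im}\,\Lambda$. We write $G_L$ for the matrix of the $N$ atoms whose sites lie in a ball of diameter $L$. It obeys $\mathrm{Im}\,G_L=(G_L-G_L^\dagger)/2i\ge0$, since radiated power is nonnegative.

The displacements are independent and have a common probability density $p(u)$. We fix $R<d/2$ and require, for all real $t$ and each Cartesian component $\mu$,

$$
|u|\le R,\qquad p(u)\le\frac1{W|u|^2},\qquad \langle e^{tu^\mu}\rangle\le e^{t^2W^2/2}. \tag{2}
$$

The law of Refs. [5,12], with a random direction and a length uniform in $[0,W]$, satisfies (2). For small $W$, so does an isotropic Gaussian of standard deviation $W$ per component, truncated at $|u|=R$. (Truncation to a centered ball can only lower $\langle e^{tu^\mu}\rangle$, by the shift inequality for Gaussian measures of symmetric convex sets.)

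Our standing assumption is that the perfect lattice has no Bloch waves for $\Lambda_-<\Lambda<\Lambda_+$. Antezza and Castin found such a gap numerically for $k\lesssim5.14$ [3]. At $k=3.4$ it covers $-1.25\lesssim(\omega-\omega_0)/\Gamma_0\lesssim-0.31$ [12]. We call the edges *regular* if the density of states $\mathcal N_0$ of the perfect lattice obeys

$$
\int\frac{\mathcal N_0(\Lambda)\,d\Lambda}{|\Lambda-\Lambda_\pm|}<\infty . \tag{3}
$$

This holds for parabolic edges, the behavior reported for $k=2$ in Ref. [4]. Regularity is used only to narrow the margins. Below, $C$ and $c$ denote positive constants that depend only on $k$ and $R$.

**A local form of the problem.** References [3,4] smooth each dipole with a Gaussian. We use instead a source of compact support, for which the replacement is exact. Let $\chi$ be a smooth cutoff that equals 1 near the ball $|r|\le R$ and is supported in $|r|<d/2$. Define

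$$
\varphi_u(r)=\delta(r-u)+(\nabla^2+k^2)\left[\chi(r)\frac{\cos k|r-u|}{4\pi|r-u|}\right]. \tag{4}
$$

This function is smooth and vanishes where $\chi$ is locally constant. It is therefore analytic in $u$ in a complex neighborhood of the ball $|u|\le R$. Integration by parts gives $\int\varphi_uf=f(u)$ whenever $(\nabla^2+k^2)f=0$ in $|r|<d/2$.

Let $M(E,H)=(i\nabla\times H,-i\nabla\times E)$ be the self-adjoint Maxwell operator acting on fields $\Psi=(E,H)$. The electric block of $(M-k-i0)^{-1}$ has the kernel $k^2\mathcal G/6\pi$. For a square-summable set of dipoles $\psi=(\psi_x)$, put

$$
B\psi=\frac{\sqrt{6\pi}}k\Big(\sum_x\varphi_{u_x}(r-x)\psi_x,\;0\Big).
$$

The sources have disjoint supports. Moreover, $\mathcal G$ solves the Helmholtz equation away from the origin, and $\mathrm{Im}\,\mathcal G$ solves it everywhere, with $\mathrm{Im}\,\mathcal G(0)=1$. Hence, block by block,

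$$
B^\dagger(M-k-i0)^{-1}B=G+\Sigma . \tag{5}
$$

Here $\Sigma$ is block diagonal, with real symmetric blocks $\iint\varphi_{u_x}\mathrm{Re}\,\mathcal G\,\varphi_{u_x}$ that are analytic in $u_x$. We are led to the operator

$$
A(\Lambda;u)=\begin{pmatrix}\Lambda+\Sigma&-B^\dagger\\-B&M-k\end{pmatrix} \tag{6}
$$

acting on pairs $\Phi=(\psi,\Psi)$. It is local, and self-adjoint for real $\Lambda$. Solutions of $A\Phi=0$ correspond one to one to those of the point-dipole problem, since the two fields differ only by explicit terms supported around each site.

We first show that a resonant field cannot vanish on all the atoms. The argument adapts that of Duffin and Schaeffer [13].

**Lemma 1.** *For every configuration with $|u_x|\le R$,*

$$
\|\Psi\|\le C\big(\|(M-k)\Psi\|+\|B^\dagger\Psi\|\big). \tag{7}
$$

*Proof.* Fix a small $\eta>0$. The part of $\Psi$ with $|M-k|>\eta$ has norm at most $\|(M-k)\Psi\|/\eta$. It thus suffices to prove $\|\Psi\|\le C\|B^\dagger\Psi\|$ for the remaining part. That part has wave vectors in the shell $||q|-k|\le\eta$ and obeys $\|E\|=\|H\|$. By Eq. (4), $B^\dagger\Psi$ equals the sequence $(\sqrt{6\pi}/k)E(r_x)$ up to an error of norm $O(\eta)\|E\|$.

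Let $f$ be a component of $E$, and let $x$ run over one face-centered cubic sublattice. The shell lies inside its Brillouin zone because $k<\sqrt3\pi$. Parseval's identity then gives $\sum_x|f(x)|^2=4\|f\|^2$. In the Fourier integral for $f(x+u_x)$, insert

$$
e^{iq\cdot u}=\sum_{l\ge0}i^l(2l+1)j_l(k|u|)P_l(\hat q\cdot\hat u)+\sum_{n\ge1}\frac{i^n(|q|^n-k^n)|u|^n}{n!}(\hat q\cdot\hat u)^n .
$$

Each of $P_l(\hat q\cdot\hat u)$ and $(\hat q\cdot\hat u)^n$ is the scalar product of a unit vector depending on $\hat q$ with a unit vector depending on $\hat u$. By the Cauchy–Schwarz inequality and Parseval's identity, such a factor produces a sequence of norm at most $2\|f\|$.

We have $k|u|<0.737$. In this range the power series of the spherical Bessel functions give

$$
j_0>0.911,\qquad 3|j_1|<0.698,\qquad \sum_{l\ge2}(2l+1)\max|j_l|<0.211 .
$$

The sequence $f(r_x)$ therefore has norm at least $2[0.002-O(\eta)]\|f\|$. ∎

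**The infinite crystal.** Let $\Pi$ project on the atomic component, and let $\Lambda_*$ be nonreal. If $A(\Lambda_*)\Phi=F$, the imaginary part of $\langle\Phi,F\rangle$ gives $|\mathrm{Im}\,\Lambda_*|\,\|\psi\|^2\le\|\Phi\|\|F\|$. Lemma 1 gives $\|\Phi\|\le C(\|\psi\|+\|F\|)$. The same holds for the adjoint, so $A_*=A(\Lambda_*)$ has an inverse bounded uniformly in $u$.

The operators $T(\Lambda_*)=\Pi A_*^{-1}\Pi$ obey the resolvent identity and $T(\Lambda_*)^\dagger=T(\bar\Lambda_*)$. They are injective because $M$ has no square-integrable eigenfunction with eigenvalue $k$. Thus $T=(\Lambda_*-G_\infty)^{-1}$ for a self-adjoint operator $G_\infty(u)$. By Eq. (5), $G_\infty$ acts as the matrix (1) on every absolutely summable vector of its domain.

With $\tau=\Lambda_*-\Lambda$ we have

$$
A(\Lambda)^{-1}=A_*^{-1}+\tau A_*^{-1}\Pi(1-\tau T)^{-1}\Pi A_*^{-1}. \tag{8}
$$

Taking $\Lambda_*=i$ shows that, for $\Lambda\in[\Lambda_-,\Lambda_+]$,

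$$
\frac1\Delta\le\|A(\Lambda)^{-1}\|\le C\Big(1+\frac1\Delta\Big),\qquad \Delta=\mathrm{dist}(\Lambda,\mathrm{spec}\,G_\infty). \tag{9}
$$

By Bloch's theorem, $G_\infty(0)$ has no spectrum in $(\Lambda_-,\Lambda_+)$.

Three consequences of locality will be used.

(i) If $f$ is a bounded function with Lipschitz constant $\nu\le1$, then $\|e^fAe^{-f}-A\|\le C\nu$. A bounded $A^{-1}$ therefore decays exponentially with distance [14].

(ii) Moving $n$ atoms changes $A$ by an operator of rank at most $6n$. For a bounded region $X$, let $u^X$ equal $u$ on the sites of $X$ and zero elsewhere. Then the spectrum of $G_\infty(u^X)$ in the gap consists of at most six eigenvalues per site of $X$.

(iii) Let $D$ be a cube. Let $\zeta$ be a smooth cutoff that rises from 0 to 1 between depths 1 and 2 inside $D$. Then

$$
\zeta\Phi=A(\Lambda;u^D)^{-1}\big(\zeta A\Phi+[A,\zeta]\Phi\big), \tag{10}
$$

where $A=A(\Lambda;u)$. The commutator is bounded and acts only within a distance 3 of the boundary of $D$.

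The operator $G_\infty$ is the limit of the open samples. Indeed, take $\mathrm{Im}\,\Lambda_*<0$ and a finitely supported $f$. By (i), $Tf$ decays exponentially, so its restriction to the sample solves $(\Lambda_*-G_L)\psi=f$ up to an exponentially small error. Since $\|(\Lambda_*-G_L)^{-1}\|\le1/|\mathrm{Im}\,\Lambda_*|$, the resolvents converge strongly.

## III. States inside the band gap

Let $I_\delta=[\Lambda_-+\delta,\Lambda_+-\delta]$, and define

$$
\delta_W=\begin{cases}C_0W\sqrt{\ln(1/W)}&\text{in general,}\\ C_0W^2\ln(1/W)&\text{for regular edges.}\end{cases} \tag{11}
$$

**Theorem 1 (localization).** *There are $C_0$ and $W_0>0$, depending only on $k$ and $R$, with the following property. Let the disorder obey (2) with $W<W_0$, and let $\delta\ge\delta_W$. Almost surely, the spectrum of $G_\infty$ in $I_\delta$ is pure point with finite multiplicities, and every mode in $I_\delta$ satisfies*

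$$
|\psi_x|\le C_\psi\,e^{-c\sqrt\delta\,|x|}. \tag{12}
$$

**Theorem 2 (closing of the gap).** *There is $R_0<d/2$ such that, if $R>R_0$ and the support of $p$ is the whole ball $|u|\le R$, the spectrum of $G_\infty$ almost surely contains $[\Lambda_-,\Lambda_+]$.*

Both theorems apply to the truncated Gaussian with $R>R_0$ and any $W<W_0$. Such a crystal has no gap left, and its localized eigenfrequencies are dense in $I_{\delta_W}$.

*Proof of Theorem 2.* Move the two atoms of each primitive cell toward their midpoint until their separation is $s$. Each is displaced by $(d-s)/2$. The $6\times6$ Bloch matrix of this lattice of pairs is given by the Ewald sum of Ref. [3].

Let the wave vector $q$ vary along a fixed ray, with $|q|$ in a small fixed interval around $k$. Since $k<\sqrt3\pi$, only the zero reciprocal vector gives a singular term. The Bloch matrix is therefore

$$
\frac{FF^\dagger}{q^2-k^2}+G_{\rm reg}(q),
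$$

where the bounded $6\times2$ matrix $F(q)$ describes the two transverse polarizations, and $G_{\rm reg}$ is Hermitian and continuous in $q$.

Up to terms that stay bounded as $s\to0$, $G_{\rm reg}$ is the coupling within one pair. Its eigenvalues are $\pm3/(ks)^3$ and $\pm3/[2(ks)^3]$ to leading order. Hence $(\Lambda-G_{\rm reg})^{-1}=O(s^3)$, uniformly for $\Lambda\in[\Lambda_-,\Lambda_+]$.

A Bloch wave with dipoles $\psi$ and transverse plane-wave amplitude $e$ must obey $(\Lambda-G_{\rm reg})\psi=Fe$ and $(q^2-k^2)e=F^\dagger\psi$. This reduces to

$$
(q^2-k^2)\,e=F^\dagger(\Lambda-G_{\rm reg})^{-1}F\,e .
$$

The largest eigenvalue of the Hermitian matrix on the right is continuous in $q$ and is $O(s^3)$. For small $s$, the intermediate value theorem gives a $q$ at which it equals $q^2-k^2$. The lattice of pairs thus has a Bloch wave at every $\Lambda\in[\Lambda_-,\Lambda_+]$. Fix such an $s$ and set $R_0=(d-s)/2$.

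In any given ball, the random configuration is arbitrarily close to the lattice of pairs with positive probability. By independence, this almost surely happens somewhere for every radius and every tolerance. Cutting off the Bloch wave smoothly on these balls gives vectors with $\|A\Phi\|/\|\Phi\|\to0$. Equation (9) then places $\Lambda$ in the spectrum. ∎

The regions responsible for these states are rare when $W$ is small. The next lemma makes this precise. Set $\ell_0=\lceil W^{-2}\rceil$, and take $W$ small from now on.

**Lemma 2.** *Let $X$ be contained in a cube of side $3\ell_0$, and let $\delta\ge\delta_W$. With probability at least $1-W^{130}$,*

$$
G_\infty(u^X)\ \text{has no spectrum in }(\Lambda_-+\delta/2,\;\Lambda_+-\delta/2). \tag{13}
$$

*For any configuration with this property, any $\Lambda\in I_\delta$ and any bounded $f$ with Lipschitz constant $c\sqrt\delta$,*

$$
\|e^fA(\Lambda;u^X)^{-1}e^{-f}\|\le C/\delta . \tag{14}
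$$

*Proof.* Now let $\Lambda_*$ be the center of the gap and $b$ its half-width. Property (13) means $\|T\|\le1/(b-\delta/2)$, and the perfect lattice has $\|T_0\|\le1/b$. With $\eta=\delta/4b^2$, it suffices to show $\|T\|\le1/b+2\eta$.

The region $X$ contains $N_X\le CW^{-6}$ atoms. By (2), all their displacements are smaller than $w=CW\sqrt{\ln(1/W)}$, except with probability $W^{131}$. Expanding $A_*^{-1}$ gives

$$
T=T_0+V+O(w^2),\qquad V=\sum_{x\in X}\sum_\mu u_x^\mu V_{x\mu},\qquad \|V\|\le Cw .
$$

Each $V_{x\mu}$ is Hermitian and has rank at most 6. By (i), its blocks obey $\|(V_{x\mu})_{yz}\|\le Ce^{-c|y-x|-c|z-x|}$. The bound on $\|V\|$ settles the first case of Eq. (11).

In the second case, the remainder $O(w^2)$ is less than $\eta$ for large $C_0$. Introduce the positive operators $\rho_\pm=(1/b+\eta\mp T_0)^{-1}$, of norm at most $1/\eta$. By Eq. (3), their diagonal blocks are bounded uniformly in $\eta$. By positivity, so are all their blocks. It follows that $\|\sum_xV_{x\mu}\rho_\pm V_{x\mu}\|\le C$. The operators $Z_x=\rho_\pm^{1/2}V_{x\mu}\rho_\pm^{1/2}$ therefore satisfy $\|\sum_xZ_x^2\|\le C/\eta$, and they act on a common space of dimension at most $6N_X$.

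We use the following matrix inequality [15]. For Hermitian $n\times n$ matrices $Z_x$ and independent variables $\xi_x$ with $\langle e^{t\xi_x}\rangle\le e^{t^2W^2/2}$,

$$
\mathbb P\Big(\Big\|\sum_x\xi_xZ_x\Big\|\ge t\Big)\le2n\exp\Big(-\frac{t^2}{2W^2\|\sum_xZ_x^2\|}\Big).
$$

Apply it with $t=1/3$ for each $\mu$ and each sign. Except with probability $CN_Xe^{-c\delta/W^2}\le W^{131}$, we obtain $\|\rho_\pm^{1/2}V\rho_\pm^{1/2}\|\le1$. This implies $\|T_0+V\|\le1/b+\eta$ and proves (13).

For the second claim we follow Ref. [14]. Under (13), $A_*^{-1}$ is bounded by Eq. (9), so it and $T$ decay exponentially. Also $1-\tau T\ge\delta/2b$. The Hermitian part of $e^fTe^{-f}-T$ has the blocks $[\cosh(f_x-f_y)-1]T_{xy}$, so its norm is at most $C\nu^2$ for a small Lipschitz constant $\nu$. For $\nu=c\sqrt\delta$, the Hermitian part of $e^f(1-\tau T)e^{-f}$ is then at least $\delta/4b$. Equation (8) gives (14). ∎

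## IV. Scaling analysis

Lemma 2 concerns one length scale. Larger regions do contain states in the gap, and we must show that these rarely resonate with each other. We use a multiscale induction [16] over the lengths $\ell_{n+1}=\ell_n^9$.

A *cell* $S$ of scale $n$ is a cube of the grid $\ell_n\mathbb Z^3$. Its *block* $S^+$ is the union of $S$ and its 26 neighbors. Two cells are *separated* if their blocks are disjoint. We denote by $\|\Phi\|_X$ the norm of $\Phi$ restricted to the sites and the field in $X$.

When passing from scale $n$ to scale $n+1$, we write $\ell=\ell_n$ and $Y=\ell^8$. For a cell $S$ of scale $n+1$, let $D_j$ be $S$ together with $j$ surrounding layers of cells of scale $n$. Thus $D_0=S$ and $D_Y=S^+$.

Each cell has a set of *bad* values $\mathcal B(S)\subset I_\delta$, defined recursively.

At scale 0, $\mathcal B(S)$ is empty if (13) holds for every union $X$ of cells of $S^+$. Otherwise it is all of $I_\delta$.

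At scale $n+1$, $\Lambda$ is bad for $S$ in either of two cases:

(a) It is bad for 16 mutually separated cells of scale $n$ whose blocks lie in $S^+$.

(b) It is within $e^{-\ell^8}$ of the spectrum of $G_\infty(u^{X\cap D_j})$, for some $1\le j\le Y$ and some union $X$ of the 27 cells of $S^+$.

Three properties follow by induction. The set $\mathcal B(S)$ depends only on the displacements in $S^+$. It is empty if these displacements vanish. It cannot grow when the displacements are set to zero on a union of cells of the same scale as $S$. The last property is the reason for including the sets $X$.

**Lemma 3.** *There are numbers $m_n\ge c\sqrt\delta$ such that, if $S$ has scale $n$ and $\Lambda\in I_\delta\setminus\mathcal B(S)$, then for all $\Phi$*

$$
\|\Phi\|_S\le e^{-m_n\ell_n}\|\Phi\|_{S^+}+e^{\ell_n}\|A\Phi\|_{S^+}. \tag{15}
$$

*Proof.* At scale 0, Eqs. (10) and (14) give (15) with $m_0=c\sqrt\delta\le1$. The prefactor $C/\delta$ is absorbed because $\sqrt\delta\,\ell_0\ge1/W$.

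For the induction step, put $\varepsilon=\|A\Phi\|_{S^+}$ and $F_j=\|\Phi\|_{D_j}$. Let $f_j$ be the norm of $\Phi$ on the layer $D_j\setminus D_{j-1}$, with $f_0=F_0$. Since (b) does not occur, Eqs. (9) and (10) give

$$
F_j\le K(f_j+\varepsilon),\qquad K=Ce^{\ell^8}. \tag{16}
$$

Since (a) does not occur, a maximal separated family of bad cells has at most 15 members. Every bad cell lies within two cells of a member. Hence at most 75 of the layers $1,\dots,Y-1$ contain a bad cell.

On any other layer, summing (15) in squares gives

$$
f_j\le\theta\max(f_{j-1},f_{j+1})+6e^\ell\varepsilon,\qquad\theta=12e^{-m_n\ell}\le\tfrac12 .
$$

Suppose that all layers strictly between $i$ and $i'$ are free of bad cells. The maximum principle yields

$$
f_j\le\theta^{j-i}F_i+\theta^{i'-j}F_{i'}+12e^\ell\varepsilon,\qquad i<j<i'.
$$

Let $h$ be the smallest integer with $K\theta^h\le1/2$. If $i'-i>2h$, insert this bound at $j=i+h$ into (16) and use $F_i\le F_j$. The term containing $F_i$ is absorbed on the left, and

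$$
F_i\le\theta^{\max(i'-i-2h,\,0)}F_{i'}+26Ke^\ell\varepsilon .
$$

For $i'-i\le2h$ this is immediate from $F_i\le F_{i'}$.

The bad layers cut $[0,Y]$ into at most 76 such intervals. Therefore

$$
F_0\le\theta^{Y-152h}F_Y+76\cdot26\,Ke^\ell\varepsilon .
$$

As $h\ln(1/\theta)\le2\ell^8$, this is (15) at scale $n+1$ with $m_{n+1}=m_n-307/\ell_n$. The total decrease of $m_n$ is $O(W^2)$, whereas $m_0\ge cW$. Hence $m_n\ge m_0/2$. ∎

**Lemma 4.** *For every $\Lambda\in I_\delta$ and every cell $S$ of scale $n$,*

$$
\mathbb P\big(\Lambda\in\mathcal B(S)\big)\le\ell_n^{-60}. \tag{17}
$$

*Proof.* At scale 0, Lemma 2 gives the bound $2^{27}W^{130}\le\ell_0^{-60}$.

For the induction step, consider the $(3Y+2)^3$ cells of scale $n$ whose blocks meet $S^+$. Separated cells are independent. The probability that 16 separated ones are bad is thus at most $(4Y)^{48}\ell^{-960}=4^{48}\ell^{-576}$. We discard this event, which contains (a).

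The blocks of all bad cells are now covered by a union $Q$ of at most 15 cubes of side $7\ell$. There are fewer than $(4Y)^{48}$ possible sets $Q$.

Fix one of the regions $Z=X\cap D_j$ in (b). The key step is to return the atoms of $Q$ to their lattice sites. In the configuration $u^{Z\setminus Q}$, *no cell of scale $n$ is bad*. Good cells remain good, and every other cell has only undisplaced atoms in its block. Summing (15) in squares over all space gives

$$
\|A(\Lambda;u^{Z\setminus Q})^{-1}\|\le6e^\ell . \tag{18}
$$

For a fixed $Q$, the event (18) does not depend on the displacements in $Q$. It remains to bound the probability of a resonance in $u^Z$, for a fixed $Q$ and fixed outside displacements that obey (18).

The region $Z\cap Q$ contains $N_Q\le C\ell^3$ atoms, and there is no resonance if $N_Q=0$. Write their displacements as $u_x=se_x$, with $\max_x|e_x|=R$ and $0<s\le1$. Let $A_s$ be the corresponding operator, and define

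$$
\mathcal D(s)=\det(1+K_s),\qquad K_s=A_0^{-1}(A_s-A_0).
$$

By Sec. II, $K_s$ extends analytically to a fixed complex neighborhood $U$ of $[0,1]$. There it has rank at most $6N_Q$ and norm at most $Ce^\ell$. Thus $\mathcal D(0)=1$ and $\ln|\mathcal D|\le C\ell^4$ in $U$.

The operator $1+K_s$ is the identity outside a reducing subspace of dimension at most $12N_Q$. Comparing its smallest singular value with the product of all of them gives

$$
\|A_s^{-1}\|\le e^{C\ell^4}/|\mathcal D(s)| .
$$

By Eq. (9), a resonance of type (b) therefore requires $\ln|\mathcal D(s)|\le-\ell^8/2$.

We now use Cartan's estimate [17], applied along a finite chain of disks. If $\mathcal D$ is analytic in $U$, with $\mathcal D(0)=1$ and $\ln|\mathcal D|\le H$, then

$$
\big|\{s\in[0,1]:\ln|\mathcal D(s)|\le-t\}\big|\le C_Ue^{-c_Ut/H}.
$$

The resonant values of $s$ consequently have total length at most $Ce^{-c\ell^4}$.

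To turn this into a probability, compare $p$ with the isotropic law whose length is uniform in $[0,R]$. Under that law, $s$ is independent of the $e_x$ and has the density $N_Qs^{N_Q-1}\le N_Q$. By (2), the true joint density is larger by a factor of at most $(4\pi R/W)^{N_Q}\le e^{C\ell^3\ln\ell}$. The conditional probability of a resonance is thus at most $e^{-c\ell^4}$, with a smaller $c$.

Summing over $Q$, $X$ and $j$, we obtain

$$
\mathbb P\big(\Lambda\in\mathcal B(S)\big)\le4^{48}\ell^{-576}+2^{27}Y(4Y)^{48}e^{-c\ell^4}\le\ell^{-540}=\ell_{n+1}^{-60}.\qquad∎
$$

*Proof of Theorem 1.* We first pass from one value of $\Lambda$ to all values, by an argument in the spirit of Ref. [18]. The set $\mathcal B(S)$ is a union of $\nu_n$ closed intervals. Taking unions and intersections creates no new left endpoints, so property (ii) gives

$$
\nu_{n+1}\le(3Y)^3\nu_n+CY\ell_{n+1}^3 .
$$

Hence $\nu_n\le\ell_n^5$.

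If two such sets intersect, a left endpoint of one lies in the other. For separated cells the two sets are independent, and Lemma 4 gives

$$
\mathbb P\big(\mathcal B(S)\cap\mathcal B(S')\ne\emptyset\big)\le2\ell_n^{-55}.
$$

There are at most $C\ell_n^{48}$ pairs of cells within $20\ell_{n+1}$ of the origin. By the Borel–Cantelli lemma, almost surely and for all large $n$, no two separated cells in this region share a bad value.

Let $\Phi\ne0$ be a polynomially bounded solution of $A(\Lambda)\Phi=0$ with $\Lambda\in I_\delta$. Choose a cell of scale 0 on which it is nonzero. The cell of scale $n$ containing it must be bad for all large $n$, since otherwise (15) would force $\Phi$ to vanish there.

Take a point $y$ with $10\ell_n\le|y|<10\ell_{n+1}$, in the maximum norm. All cells within $|y|/2$ of $y$ are separated from this bad cell, and so are good. We can iterate (15) $\lfloor|y|/2\ell_n\rfloor$ times, gaining a factor $\sqrt{27}\,e^{-m_n\ell_n}$ each time. This shows that $\Phi$ decays as $e^{-c\sqrt\delta|y|}$.

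Such solutions exist for spectrally almost every $\Lambda$. To see this, let $P$ be the spectral measure of $G_\infty$, and differentiate $P_{xy}(d\Lambda)$ with respect to $\sum_x(1+|x|)^{-4}\,\mathrm{tr}\,P_{xx}(d\Lambda)$. A nonzero column $\psi$ of the derivative is polynomially bounded and obeys $T(i)\psi=\psi/(i-\Lambda)$. Then $\Phi=(i-\Lambda)A(i)^{-1}(\psi,0)$ solves $A(\Lambda)\Phi=0$ and has the atomic part $\psi$.

Spectrally almost every $\Lambda\in I_\delta$ is therefore an eigenvalue. The eigenvalues are countable, so the spectrum in $I_\delta$ is pure point, and (12) holds.

Finally, let $\Phi_\alpha$ correspond to an orthonormal basis of one eigenspace. By (i), $\sum_\alpha\|\Phi_\alpha\|_S^2$ is bounded by a constant times the volume of $S$. The same iteration applies to the square root of this sum. The eigenprojector $P^\Lambda$ thus has an exponentially decaying diagonal $\mathrm{tr}\,P^\Lambda_{yy}$, and in particular finite rank. ∎

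## V. Open samples

The localization criterion of Ref. [5] is the decrease with $L$ of the Thouless conductance, the ratio of a decay rate to the mean frequency spacing. Let $J\subset I_{\delta_W}$ be a closed interval. Let $n_J$ be the mean number of modes per atom in $J$, that is, $\langle\mathrm{tr}\,P_{xx}(J)\rangle$ averaged over the two sublattices. Under the conditions of Theorem 2, $n_J>0$ for every $J$ of nonzero length.

**Theorem 3.** *Under the conditions of Theorem 1, for every $\gamma>0$ there is $\kappa>0$ with the following property. Almost surely, for all large $L$, at least $(n_J-\gamma)N$ eigenvalues of $G_L$ lie within $e^{-\kappa L}$ of the real interval $J$.*

The matrix $G_L$ is not normal, so approximate eigenvectors do not automatically give eigenvalues. We use its dissipative character, as in the theory of quasimodes and resonances [19].

*Proof.* Fix $m>0$ smaller than the decay rate of the eigenprojectors. Call an eigenvalue $\Lambda\in J$ of $G_\infty$ *confined at $x$* if $\sum_ye^{m|x-y|}\,\mathrm{tr}\,P^\Lambda_{yy}\le K$. Let $Z_K(x)$ be the sum of $\mathrm{tr}\,P^\Lambda_{xx}$ over these eigenvalues. This is a stationary random field, and it increases to $\mathrm{tr}\,P_{xx}(J)$ as $K\to\infty$.

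Choose $K$ large and $\beta>0$ small. By the ergodic theorem, the sum of $Z_K(x)$ over the sites deeper than $\beta L$ in the sample exceeds $(n_J-\gamma)N$ for large $L$. There are thus $N'\ge(n_J-\gamma)N$ orthonormal modes confined at such sites, with eigenvalues $\Lambda_i\in J$.

Let $\psi_i$ be their restrictions to the sample. The modes solve the matrix equation with the bounded entries (1), and their tails outside the sample are exponentially small. Hence, with $\epsilon=e^{-\kappa' L}$ for some $\kappa'>0$,

$$
\sum_i|\psi_i\rangle\langle\psi_i|\le1,\qquad\|\psi_i\|^2\ge1-\epsilon,\qquad\|(G_L-\Lambda_i)\psi_i\|\le\epsilon .
$$

In particular, $N'\le6N$.

Set $\eta=\epsilon^{1/2}$ and $r=\epsilon^{1/3}$, and let $U$ be the union of the intervals $[\Lambda_i-r,\Lambda_i+r]$. The matrix

$$
\mathcal F(\lambda)=\pi^{-1}\,\mathrm{Im}\,(\lambda-i\eta-G_L)^{-1}
$$

is positive, and the resolvent in it has norm at most $1/\eta$. Acting on $\psi_i$, this resolvent equals $(\lambda-i\eta-\Lambda_i)^{-1}$ up to an error $\epsilon/\eta^2$. Therefore

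$$
\int_U\mathrm{tr}\,\mathcal F\,d\lambda\ge\sum_i\int_{\Lambda_i-r}^{\Lambda_i+r}\langle\psi_i,\mathcal F\psi_i\rangle\,d\lambda\ge N'(1-3\epsilon^{1/6}).
$$

On the other hand, $\mathrm{tr}\,\mathcal F$ is a sum of normalized Lorentzians, one for each eigenvalue of $G_L$. Each contributes at most 1 to the integral. An eigenvalue farther than $\epsilon^{1/6}$ from $U$ contributes at most $|U|/(\pi\epsilon^{1/6})\le N'\epsilon^{1/6}$.

At least $N'[1-(3N+3)\epsilon^{1/6}]$ eigenvalues thus lie within $\epsilon^{1/6}$ of $U$. For large $L$ this number exceeds $N'-1$. ∎

The mean spacing in a fixed frequency window is at least of order $1/N$. These quasimodes therefore have a Thouless conductance of at most order $Ne^{-\kappa L}$.

## VI. Discussion

Reference [5] inferred two narrow localized bands from samples of four sizes. Theorems 1–3 establish localization in the infinite crystal, at a fixed disorder strength, and over a fraction of the gap that tends to one as $W\to0$. They bound the localization length by $Ca/\sqrt\delta$ at a distance $\delta$ from the nearest unperturbed edge. They also exclude any mobility edge deeper than $\delta_W$ inside the gap. Since $W^2$ is the order of the Born shift of a band edge, we expect the regular case of Eq. (11) to be optimal up to the logarithm, but we have not proved this.

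The results separate effects that occur together in the simulations of Ref. [5], where one parameter controls both the typical and the largest displacement. Closing the gap does not by itself destroy localization. Nor does strong near-field coupling, provided it is rare: the minimal distance $d-2R$ may be chosen as small as we like, at the price of a smaller $W_0$. What the proof requires is that typical regions remain opaque. There is no conflict with the loss of localization observed at $W=0.2$, where typical displacements are large.

Several questions remain open. The gap of the perfect lattice is a numerical input. The constants are not optimized, so we make no claim at $W=0.1$. We do not prove that extended states exist, nor do we determine the critical exponent. For small $W$, the density of states deep in the former gap is positive but very small.

Theorems 1 and 3 apply to the uniform law of Ref. [5], but Theorem 2 does not cover that law at small $W$. For regular edges, $I_{\delta_W}$ then contains spectrum if some periodic pattern of displacements moves an edge into the gap at first order. We have not verified this condition for the diamond lattice. For the truncated Gaussian, no such condition is needed.

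## VII. Conclusions

Given the band gap of the perfect diamond lattice, we have proved that weak positional disorder localizes every optical mode in that gap, apart from two margins that vanish with the disorder strength. For truncated Gaussian displacements with a large enough cutoff, the gap is completely filled, and it is replaced by a dense set of exponentially localized modes. In an open sample, these modes give an extensive number of resonances whose lifetimes grow exponentially with the sample diameter.
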